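\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.75in]{geometry}
\allowdisplaybreaks
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Well-posedness for shear-thinning films with contact line]{Well-posedness of the shear-thinning thin-film equation with contact line for Lipschitz perturbations of the linear profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

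\begin{abstract}
We study the power-law thin-film equation with no slip and a prescribed nonzero contact angle. Gnann, Lienstromberg, and Nik constructed strong solutions near the linear profile for flow-behavior exponents $\alpha>2$ and data that are small in a weighted Sobolev space. They left open both uniqueness and the range $1<\alpha\le2$. We prove global existence, uniqueness, and continuous dependence for all $\alpha>1$, assuming only that the initial slope is uniformly close to the contact angle. This condition is scale invariant and requires neither further regularity nor decay. The solution is strong for positive times and unique among weak solutions with slope in $[\frac12,2]$. We deduce that a wedge of slope $\sigma$ close to $1$ evolves self-similarly, and that its contact line travels a distance comparable to $|\sigma-1|^{2-1/\alpha}t^{1/\alpha}$. The proof rests on interpolation inequalities whose weight is the degenerate flux itself, and on a relative energy in mass coordinates.
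\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Setting}
The height $h=h(t,y)$ of a thin layer of a power-law fluid, driven by surface tension and adhering to a flat substrate, satisfies
\begin{subequations}\label{free}
\begin{equation}\label{tfe}
h_t+\big(h^{\alpha+2}|h_{yyy}|^{\alpha-1}h_{yyy}\big)_y=0\quad\text{in }\{h>0\}.
\end{equation}
The fluid is shear-thinning if $\alpha>1$, which we assume throughout. We abbreviate
\[
p:=\alpha+1,\qquad p':=\tfrac p\alpha,\qquad n:=\alpha+2,\qquad \beta:=1-\tfrac1\alpha,\qquad g(s):=|s|^{\alpha-1}s,
\]
and write $V:=h^pg(h_{yyy})$ for the mean horizontal velocity. The film covers a half-line $(Y_0(t),\infty)$. At its edge we impose the partial-wetting conditions
\begin{equation}\label{bc}
h=0,\qquad h_y=1,\qquad V=Y_0'(t)\qquad\text{at }y=Y_0(t).
\end{equation}
\end{subequations}
The linear profile $h=y_+$ is a steady state, and we are interested in solutions close to it.

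The dissipation density is $h^n|h_{yyy}|^p=h^{-1/\alpha}|V|^{p'}$. At a moving contact line with slope $1$ it is integrable if and only if $\alpha>1$. The failure at $\alpha=1$ is the no-slip paradox \cite{HS}. Hence $\alpha>1$ is the full range in which one can hope for a theory of \eqref{free} with moving contact line and finite dissipation.

\subsection{Transformation onto a fixed domain}
As in \cite{GLN}, we use the height as independent variable and set
\[
h(t,Y(t,x))=x,\qquad u(t,x):=h_y(t,Y(t,x))^2-1.
\]
Then $h_{yyy}=\frac12h_yu_{xx}$. The flux $hV$ equals $\frac12w$, where
\[
w:=x^nm(u)g(u_{xx}),\qquad m(u):=2^{1-\alpha}(1+u)^{\alpha/2}.
\]
From $Y_t=\frac12w_x$ and $Y_x=(1+u)^{-1/2}$ we obtain, with $b(u):=2-2(1+u)^{-1/2}$,
\begin{equation}\label{mises}
\partial_tb(u)+w_{xx}=0\quad\text{for }t,x>0,\qquad u=0\quad\text{at }x=0,\qquad Y_0'=\tfrac12w_x(\cdot,0).
\end{equation}
Up to a constant factor in time, this is the problem treated in \cite{GLN}. The data space used there is
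\[
U_\alpha:=\{u\in L^2(0,\infty):D(u)<\infty,\ u(0)=0\},\qquad D(u):=\int_0^\infty x^n|u''|^p\,\d x,
\]
with norm $\|u\|_{L^2}+D(u)^{1/p}$.

\subsection{Heuristics: scaling and the time derivative}
Problem \eqref{free} is invariant under
\begin{equation}\label{scaling}
h(t,y)\longmapsto r^{-1}h(r^\alpha t,ry),\qquad r>0.
\end{equation}
This scaling preserves the supremum of $|u|$, so $L^\infty$ is a critical space for $u$.

At a moving contact line one expects $u\approx c(t)x^\beta$. Differentiating $\int x^nm(u)|u_{xx}|^p\,\d x$ in time then produces a term like $\int x^{-1/\alpha}u_t\,\d x$. It can be bounded by $\|u_t\|_{L^2}$ only if $\alpha>2$, which is the threshold met in \cite{GLN}. We differentiate the equation instead and test with $v=u_t$. This gives the dissipation
\[
G=\int x^n|u_{xx}|^{\alpha-1}v_{xx}^2\,\d x
\]
and error terms such as $\int|v|^3\,\d x$. The weight in $G$ vanishes wherever $w$ does, so for a general function $v$ the quantity $G$ controls very little. But here $w_{xx}=-b'(u)v$: the flux is concave where $v$ is positive and convex where $v$ is negative. We show that this sign relation is enough to bound $v$ pointwise in terms of $G$.

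\section{Main results and discussion}
\subsection{Main results}
\begin{definition}\label{def-weak}
A continuous $h\colon[0,\infty)\times\R\to[0,\infty)$ is a \emph{weak solution} of \eqref{free} with datum $h_0=h(0,\cdot)$ if the following holds.
\begin{enumerate}
\item For each $t$, the function $h(t,\cdot)$ is Lipschitz, vanishes on a half-line $(-\infty,Y_0(t)]$, and satisfies $\frac12\le h_y\le2$ almost everywhere on $(Y_0(t),\infty)$.
\item In $\{h>0,\,t>0\}$ the derivative $h_{yyy}$ is a function, and $h^n|h_{yyy}|^p$, extended by zero, belongs to $L^1_\loc((0,\infty)\times\R)$.
\item With the flux extended by zero, \eqref{tfe} holds in distributions on $(0,\infty)\times\R$.
\item For almost every $t$ we have $h_y(t,y)\to1$ as $y\downarrow Y_0(t)$.
\end{enumerate}
\end{definition}

\begin{theorem}[Well-posedness]\label{th-main}
For every $\alpha>1$ there are $\eps_0>0$ and $C<\infty$ with the following property. Let $h_0$ be Lipschitz, vanish on $(-\infty,0]$, and satisfy
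\begin{equation}\label{small}
\|h_0'-1\|_{L^\infty(0,\infty)}\le\eps\qquad\text{for some }\eps\in(0,\eps_0].
\end{equation}
Then \eqref{free} has exactly one weak solution with datum $h_0$. It is a strong solution, that is, \eqref{mises} holds almost everywhere. With the length scales
\[
r:=(\eps^{\alpha-1}t)^{1/\alpha},\qquad L:=r^{\frac{\alpha}{2p}}(x+r)^{\frac n{2p}},
\]
we have for almost every $t>0$ and all $x>0$
\begin{equation}\label{main-est}
|u|\le C\eps\min\Big\{1,\frac{x^\beta}{r^\beta}\Big\},\qquad
\frac{|w|}x\le\frac{C\eps}t\,\frac{L^2}{x+r},\qquad
\frac1L\int_x^{x+L}(u_t^2+w_{xx}^2)\,\d x'\le\frac{C\eps^2}{t^2}.
\end{equation}
The contact line $Y_0$ is continuously differentiable for $t>0$, conditions \eqref{bc} hold for all $t>0$, and
\begin{equation}\label{main-vel}
|Y_0'(t)|\le C\eps^{2-\frac1\alpha}\,t^{\frac1\alpha-1}.
\end{equation}
If data satisfying \eqref{small} converge locally uniformly, then so do the solutions and their contact lines.
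\end{theorem}

The next result shows that the contact line does move, and that \eqref{main-vel} is sharp in both $\eps$ and $t$.

\begin{theorem}[Spreading law]\label{th-wedge}
Let $0<|\sigma-1|\le\eps_0$. The solution with datum $\sigma y_+$ has the form $t^{1/\alpha}H_\sigma(t^{-1/\alpha}y)$. Its contact line is $Y_0(t)=-c_\sigma t^{1/\alpha}$, where $c_\sigma$ has the sign of $\sigma-1$ and
\[
C^{-1}|\sigma-1|^{2-\frac1\alpha}\le|c_\sigma|\le C|\sigma-1|^{2-\frac1\alpha}.
\]
If $h_0$ satisfies \eqref{small} and $h_0(y)/y\to\sigma$ as $y\to\infty$, then as $t\to\infty$ we have $t^{-1/\alpha}h(t,t^{1/\alpha}\,\cdot)\to H_\sigma$ locally uniformly and $t^{-1/\alpha}Y_0(t)\to-c_\sigma$.
\end{theorem}

For decaying data we obtain energy estimates of the type proved in \cite{GLN}, now for all $\alpha>1$. We write $u_0:=(h_0'\circ h_0^{-1})^2-1$ and $D(t):=D(u(t))$.

\begin{theorem}[Finite energy]\label{th-energy}
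In the situation of Theorem~\ref{th-main}, let $E_0:=\|u_0\|_{L^2}^2<\infty$. Then
\begin{equation}\label{en-1}
\sup_{t>0}\big(\|u\|_{L^2}^2+tD(t)+t^2\|w_{xx}\|_{L^2}^2\big)+\int_0^\infty D(t)\,\d t\le CE_0.
\end{equation}
As $t\to\infty$ we have $D(t)=o(t^{-1})$ and $\|u(t)\|_{L^\infty}=o(t^{-1/(3\alpha-1)})$. If $u_0\in U_\alpha$ and $D_0:=D(u_0)$, then $u\in C^0([0,\infty);U_\alpha)$ and
\begin{equation}\label{en-2}
\sup_{t\ge0}D(t)+\int_0^\infty\!\!\int_0^\infty(u_t^2+w_{xx}^2)\,\d x\,\d t\le CD_0\exp\Big(C\big(E_0^{\alpha-1}D_0\big)^{\frac1{3\alpha-1}}\Big).
\end{equation}
If moreover $E_0+D_0\le1$, then $\int_0^\infty|Y_0'|^2\,\d t\le C(E_0+D_0)$.
\end{theorem}

\subsection{Discussion}
The closest earlier result is \cite[Theorem~2.1]{GLN}, to our knowledge the only one on strong solutions of \eqref{free}. It gives existence and asymptotic stability for $\alpha>2$ and $\|u_0\|_{U_\alpha}\ll1$. Uniqueness and the range $\alpha\le2$ are listed there as open problems. Theorem~\ref{th-main} settles both, and it replaces smallness in $U_\alpha$ by smallness in the larger space $L^\infty$.

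The solutions of \cite{GLN} are weak solutions by Lemma~\ref{lem-back} below. They therefore coincide with ours, and all estimates of \cite{GLN} hold for the unique solution when its hypotheses are met. For $\alpha\le2$, the full flux $w$ in \eqref{en-2} takes the place of $x^ng(u_{xx})$. The second derivative of the latter is not expected to be square integrable in this range \cite[\S1.5]{GLN}. We do not extend to $\alpha\le2$ those estimates of \cite{GLN} that involve time integrals of suprema in $x$.

Shear thinning as a way around the no-slip paradox is discussed in \cite{WS,AG02}. Ansini and Giacomelli \cite{AG04} constructed weak solutions of \eqref{tfe}. Special solutions and formal contact-line asymptotics appear in \cite{King,BF}. For Newtonian films with slip, well-posedness in partial wetting is due to Kn\"upfer \cite{Kn11,Kn15}. Theories for small Lipschitz perturbations were developed by John \cite{John} and Seis \cite{Seis}, for linear mobility and zero contact angle. They rely on estimates for the linearized equation. That route is closed here, because the linearization of \eqref{mises} at $u=0$ has no spatial part.

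Several of our tools have precedents. The use of an implicit variational scheme for \eqref{mises} is taken from \cite{GLN}. Time-weighted estimates for $u_t$ go back to Brezis \cite{Br}. Localized energy estimates for higher-order degenerate equations are in the spirit of Bernis \cite{Be}, and our length scales are an instance of intrinsic scaling \cite{DiB}. Lienstromberg and M\"uller \cite{LM} prove uniqueness of positive non-Newtonian films by estimating the difference of slopes in $L^2$. We do the same after matching points of equal mass. Mass coordinates have been used for thin films in, for instance, \cite{Otto,MMT,GI}. Recently, Taranets and Chugunova \cite{TC} proved uniqueness for the Newtonian equation under structural conditions at the contact points, by comparing solutions at equal heights.

\subsection{Outlook}
We do not remove the smallness of $\eps$, and we do not treat droplets. The energy $\int u^2\,\d x$ is supercritical for \eqref{scaling}, so global results for large data would need a different idea.

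\subsection{Conventions}
The constants $c,C>0$, and those implicit in $\lesssim$ and $\sim$, depend only on $\alpha$ unless a subscript indicates otherwise. For functions of one variable, primes denote derivatives. Integrals without limits extend over $(0,\infty)$, or over the wetted region in \S\ref{sec-unique}.

\subsection{Outline}
Section~\ref{sec-interp} contains the estimates at a fixed time. In \S\ref{sec-exist} we apply them to a time discretization and construct a solution. Uniqueness is proved in \S\ref{sec-unique}, which completes the proof of Theorem~\ref{th-main}. Theorems~\ref{th-wedge} and~\ref{th-energy} are proved in \S\ref{sec-cons}.

\section{Weighted interpolation estimates}\label{sec-interp}
\subsection{Preliminaries}
If $u\in L^2$ and $D(u)<\infty$, then $|u'(x)|\le\int_x^\infty|u''|\lesssim D(u)^{1/p}x^{-2/p}$. So $u$ is H\"older continuous on $[0,\infty)$ with exponent $\frac{\alpha-1}p$ and seminorm $\lesssim D(u)^{1/p}$. It follows that $U_\alpha$ is a reflexive Banach space and that
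\begin{equation}\label{embed}
\|u\|_{L^\infty}^{3\alpha-1}\lesssim\|u\|_{L^2}^{2(\alpha-1)}D(u).
\end{equation}

Let $\ell(x):=(1+x)^{n/(2p)}$, so that $0<\ell'\le\frac n{2p}<1$. For $x_0\ge0$ define the weight
\[
\omega(x):=\exp\Big(-\sqrt{1+\big(\textstyle\int_{x_0}^x\ell^{-1}\big)^2}\,\Big).
\]
Then $\ell|\omega'|+\ell^2|\omega''|\lesssim\omega$ and $\int\omega\sim\ell(x_0)$, and $\omega\sim1$ on $[x_0,x_0+8\ell(x_0)]$. With $\Xi(f):=|f'|/\ell+|f|/\ell^2$ we have, for every $\delta>0$,
\begin{equation}\label{interp}
\int\omega x^n\,\Xi(f)^p\le\delta\int\omega x^n|f''|^p+C_\delta\int\omega|f|^p.
\end{equation}
To see this, partition $(0,\infty)$ into intervals $I$ of length comparable to $\min\{x,\delta\ell(x)\}$. On each of them use $\int_I|f'|^p\lesssim|I|^p\int_I|f''|^p+|I|^{-p}\int_I|f|^p$, and note that $n-p=1$.

We call $(u,v,w)$ an \emph{admissible triple} if $u\in W^{2,p}_\loc(0,\infty)$, $w\in H^2_\loc([0,\infty))$, $w(0)=0$, and
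\begin{equation}\label{triple}
w=x^nm\,g(u''),\qquad w''=-\rho v
\end{equation}
with measurable coefficients $m,\rho\sim1$. The triple is \emph{regular} if in addition $v\in W^{2,p}_\loc(0,\infty)\cap C^0([0,\infty))$ and $v(0)=0$. We set
\[
a:=w'(0),\qquad W:=x^n|u''|^{\alpha-1}\sim x^{n/\alpha}|w|^\beta,\qquad G(I):=\int_IW(v'')^2.
\]
Both classes are invariant under
\begin{equation}\label{scale-triple}
(u,v,w)\longmapsto\big(\mu^{-1}u(r\,\cdot),\ \mu^{-\alpha}r^\alpha v(r\,\cdot),\ \mu^{-\alpha}r^{\alpha-2}w(r\,\cdot)\big).
\end{equation}
This map multiplies $D$ by $\mu^{-p}r^{\alpha-1}$ and $G$ by $(r/\mu)^{3\alpha-1}$.

We will use two elementary facts about $w\in W^{2,1}(I)$. First, suppose $w=m\,g(u'')$ with $m\sim1$ and $|u|\lesssim1$. A second difference of $u$ gives
\begin{equation}\label{min-w}
\min_J|w|\lesssim|J|^{-2\alpha}\qquad\text{for all intervals }J\subset I.
\end{equation}
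If also $|I|\sim1$ and $\int_I|w''|\lesssim1$, then $w$ is within bounded $C^1$-distance of an affine function, and \eqref{min-w} forces $|w|+|w'|\lesssim1$. Second, if $\pm w''\ge A>0$ on $I$, then $\{|w|\le s\}$ consists of at most two intervals, of length $\lesssim(s/A)^{1/2}$. Since $\beta<1$, this implies
\begin{equation}\label{sublevel}
\int_I|w|^{-\beta/2}\lesssim A^{-\beta/2}|I|^{1-\beta},\qquad|w|\gtrsim A|I|^2\ \text{ on a subinterval of length }\gtrsim|I|.
\end{equation}

\begin{lemma}\label{lem-basic}
Let $(u,v,w)$ be admissible, with $|u|\le1$ and $\int_x^{x+\ell(x)}v^2\lesssim\ell(x)$ for all $x\ge0$. Then $|a|\lesssim1$ and
\begin{align*}
\ell^{-2}|w|+\ell^{-1}|w'|+\ell|u'|+\ell^2|u''|&\lesssim1&&\text{for }x\ge1,\\
|w'-a|\lesssim x^{\frac12},\qquad|u'|+x|u''|&\lesssim|a|^{\frac1\alpha}x^{-\frac1\alpha}+x^{-\frac1{2\alpha}}&&\text{for }x\le1.
\end{align*}
In particular, $|u(x+s)-u(x)|\lesssim(s/\ell(x))^\beta$ for $0\le s\le\ell(x)$.
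\end{lemma}
\begin{proof}
For $x\ge1$ we have $x^n\sim\ell^{2p}$. Rescale $[x,x+\ell(x)]$ to unit length, divide $w$ by $\ell(x)^2$, and apply the first fact above. For $x\le1$, integrate \eqref{triple}, starting from the bounds at $x=1$.
\end{proof}

\subsection{Pointwise estimates}
The sign relation between $v$ and $w''$ enters through the following lemma.

\begin{lemma}\label{lem-slope}
Let $v,w\in W^{2,1}(x_-,x_+)$ satisfy $w''=-\rho v$ with $\rho>0$. Let $x_-<x_0<x_+$ and $k:=v'(x_0)\ne0$. Suppose that $v'/k\in[\frac12,2]$ on $[x_-,x_+]$, and that $v'/k\in\{\frac12,2\}$ at both endpoints. Then
\[
|w(x_0)|^\beta k^2\lesssim(x_+-x_-)\int_{x_-}^{x_+}|w|^\beta(v'')^2.
\]
\end{lemma}
\begin{proof}
After a change of sign and a reflection, we may assume that $M:=w(x_0)>0$ and that $v$ is increasing. Then $w$ is convex on $(x_-,x_*)$ and concave on $(x_*,x_+)$ for some $x_*\in[x_-,x_+]$.

If $x_*>x_0$ and $w'(x_0)\le0$, then $w\ge M$ on $J:=(x_-,x_0)$. Otherwise put $J:=(x_0,x_+)$ and $x_1:=\max\{x_*,x_0\}$. Then $w\ge M$ on $[x_0,x_1]$, and $w$ is concave on $(x_1,x_+)$. Let $\xi$ be the first zero of $w$ in $(x_1,x_+)$, or $\xi:=x_+$ if there is none. Concavity gives $|w(x)|\ge M|x-\xi|/(x_+-x_-)$ on $(x_1,x_+)$.

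In both cases $\int_J|w|^{-\beta}\lesssim M^{-\beta}(x_+-x_-)$. Since $|k|/2\le\int_J|v''|$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}[Interior estimate]\label{lem-int}
Let $(u,v,w)$ be regular, $0<r\le x_0/3$, and $\theta:=r^{2p}x_0^{-n}$. Suppose that on $I:=[x_0-2r,x_0+2r]$ the function $u$ is within distance $\lesssim1$ of an affine function, and that $G(I)\lesssim r\theta^{-3}$. Then
\[
|v|+r^{-2}|w|+r^{-1}|w'|\lesssim\theta^{-1}\quad\text{and}\quad W(v')^2\lesssim r^2\theta^{-3}\qquad\text{on }[x_0-r,x_0+r].
\]
\end{lemma}
\begin{proof}
Subtract the affine function from $u$, map $I$ to $[-2,2]$, and multiply $v$ by $\theta$ and $w$ by $\theta r^{-2}$. We then have $w=m\,g(u'')$ and $w''=-\rho v$ with $m,\rho\sim1$. Moreover $|u|\lesssim1$ and $\int_{-2}^2|w|^\beta(v'')^2\lesssim1$.

Suppose $|v|\le A$ on $[x-s,x+s]\subset[-2,2]$. If $|v'(x)|>4A/s$, then $v'/v'(x)$ leaves $(\frac12,2)$ within distance $s$ on both sides of $x$, and Lemma~\ref{lem-slope} applies. So in any case
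\begin{equation}\label{slope-int}
|v'(x)|\lesssim A/s+|w(x)|^{-\beta/2}.
\end{equation}

Let $x_1$ maximize $(2-|x|)^{2p}|v(x)|$. Put $A:=|v(x_1)|$, which we may assume positive, and $s:=(2-|x_1|)/4$. Then $|v|\le4^pA$ on $[x_1-2s,x_1+2s]$. Let $s_1\le s$ be maximal such that $|v|\ge A/2$ on $[x_1,x_1+s_1]$. If $s_1<s$, integrating \eqref{slope-int} over this interval and using \eqref{sublevel} gives
\[
A\lesssim As_1/s+A^{-\beta/2}.
\]
Hence $A\lesssim1$ or $s_1\gtrsim s$. In the second case, \eqref{sublevel} and \eqref{min-w} give $As^2\lesssim s^{-2\alpha}$. Thus $s^{2p}A\lesssim1$ in both cases, and $|v|\lesssim1$ on $[-\frac32,\frac32]$.

It follows that $|w|+|w'|\lesssim1$ on $[-\frac32,\frac32]$. Now \eqref{slope-int} yields $|w|^\beta(v')^2\lesssim1$ on $[-1,1]$.
\end{proof}

Near $x=0$ we control the oscillation of $v$ on dyadic intervals. Using essential suprema, define
\[
\Lambda(v):=\sup_{0<x\le2}\ \osc_{[x/2,x]}v+\sup_{[1,2]}|v|.
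\]

\begin{lemma}[Boundary estimate]\label{lem-bdry}
Let $(u,v,w)$ be regular, with $|u|\lesssim1$ on $(0,8)$ and $G(0,8)\lesssim1$. Then $\Lambda(v)\lesssim1$, and on $(0,2]$ we have
\[
|v|\lesssim\log(4/x),\qquad|w|\lesssim x,\qquad W(v')^2\lesssim1.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-int}, $|v|+|w'|\lesssim1$ on $[1,6]$.

\step{Step 1. Slowly varying slope.} Let $x_1\le4$ and $k:=v'(x_1)\ne0$, and suppose that $v'/k\in[\frac14,4]$ on $[x_1/2,x_1]$. We claim that $|k|x_1\lesssim1$.

Let $x_2\le6$ be maximal such that $v'/k\in[\frac12,2]$ on $[x_1,x_2]$. If $x_2=6$, the claim follows from the bound on $v$ in $[4,6]$. So let $x_2<6$.

Suppose first that $|w(x)|+x|w'(x)|\le x^2$ for some $x\in[x_1,x_2]$. Put $N:=(\frac1x\int_0^xv^2)^{1/2}$. Since $v'/k\sim1$ on $[x/2,x]$, we have $|k|x+|v(x)|\lesssim N$. Integrating $w''=-\rho v$ gives $|w(s)|\lesssim sx(1+N)$ for $s\le x$. We now use the identity
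\[
\int_0^x\rho v^2=(wv'-w'v)(x)-\int_0^xwv''.
\]
There is no contribution from $0$, because $v(0)=w(0)=0$ and $\liminf_{s\downarrow0}s|v'(s)|=0$. Since
\[
\int_0^x\frac{w^2}W\lesssim\int_0^xs^{-n/\alpha}|w|^{p'}\lesssim x^2(1+N)^{p'},
\]
we obtain $N^2\lesssim N+(1+N)^{p'/2}$. Hence $N\lesssim1$, and the claim follows.

Otherwise $|w|+x|w'|>x^2$ on $[x_1,x_2]$. As $v$ is monotone there, $w$ has at most three intervals of monotonicity. On $I:=[s,2s]\cap[x_1,x_2]$ we have $|w'|\ge s/4$ wherever $|w|\le s^2/2$. A change of variables therefore gives $\int_I|w|^{-\beta}\lesssim s^{1-2\beta}$, that is, $\int_IW^{-1}\lesssim s^{-2}$. Summing over $s=2^ix_1$, we find
\[
\frac{k^2}4\le\Big(\int_{x_1}^{x_2}|v''|\Big)^2\lesssim\int_{x_1}^{x_2}W^{-1}\lesssim x_1^{-2}.
\]

\step{Step 2. Conclusion.} Let $x\le2$ with $v'(x)\ne0$. If $v'/v'(x)\in[\frac12,2]$ on $[x/2,x]$ or on $[x,2x]$, we apply Step~1 with $x_1=x$ or $x_1=2x$, respectively. Otherwise Lemma~\ref{lem-slope} applies on a subinterval of $[x/2,2x]$. Since $3-n/\alpha=2\beta$, we obtain in all cases
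\begin{equation}\label{slope-bdry}
x|v'(x)|\lesssim1+x^\beta|w(x)|^{-\beta/2}.
\end{equation}
By \eqref{slope-bdry} and \eqref{sublevel}, $\int_J|v'|\lesssim1$ for every interval $J\subset[x/2,x]$ on which $|v|\ge1$. Hence $\Lambda(v)\lesssim1$. This gives the bound on $v$, then the bound on $w$, and by \eqref{slope-bdry} the bound on $W(v')^2$.
\end{proof}

\begin{lemma}\label{lem-scaled}
Let $(u,v,w)$ be regular.
\begin{enumerate}
\item If $|u|\le1$, then $\Lambda(v)^2\lesssim1+G(0,8)$.
\item If $u\in U_\alpha$, then $\int x^n|u''|^p|v|\lesssim D(u)\,G(0,\infty)^{\frac\alpha{3\alpha-1}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply \eqref{scale-triple} with $\mu=1$ and $r^{1-3\alpha}=1+G(0,8)$. The new triple satisfies $G(0,8/r)\le1$. Use Lemma~\ref{lem-bdry} on $(0,2]$. At each $x_0\in[2,2/r]$ use Lemma~\ref{lem-int} with radius $\ell(x_0)/8$, for which $\theta\sim1$. Scaling back gives $\Lambda(v)\lesssim r^{-\alpha}$, and $2\alpha\le3\alpha-1$.

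(2) By \eqref{scale-triple} it suffices to bound the integral by a constant when $D(u)\le1$ and $G(0,\infty)\le1$. Then $|u|\lesssim1$ on $(0,8)$. For $x_0\ge2$, H\"older's inequality shows that on $\{|x-x_0|\le\ell(x_0)/4\}$ the function $u$ is within distance $\lesssim\ell(x_0)^{-1/p}$ of an affine function. The same two lemmas give $|v|\lesssim1$ on $[2,\infty)$, and $x^n|u''|^p|v|\lesssim x^{-1/\alpha}\log(4/x)$ on $(0,2]$.
\end{proof}

\subsection{Integral estimates}
\begin{proposition}\label{prop-cover}
Let $(u,v,w)$ be regular, with $|u|\le1$ and $G(0,\infty)<\infty$. Then, for every $\delta>0$,
\begin{align}
\int\omega\big(|v|^3+x^n|u''|^pv^2\big)&\lesssim\int\omega W(v'')^2+\ell(x_0),\label{cover-1}\\
\int\omega W\,\Xi(v)^2&\le\delta\int\omega W(v'')^2+C_\delta\,\ell(x_0),\label{cover-2}\\
\int\big(|v|^3+x^n|u''|^pv^2\big)&\lesssim\|u\|_{L^\infty}\,G(0,\infty).\label{cover-3}
\end{align}
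\end{proposition}
\begin{proof}
For a dyadic interval $Q=(jr,(j+1)r)$, with $r\in2^{\mathbb Z}$ and an integer $j\ge0$, put
\begin{gather*}
Q^*:=((j-16)r,(j+16)r)\cap(0,\infty),\qquad\Theta_Q:=r^{1-3\alpha}(j+1)^{3n},\\
f_Q:=|v|^3+x^n|u''|^pv^2+W\big(r^{-2}(v')^2+r^{-4}v^2\big).
\end{gather*}
The parent $\hat Q$ of $Q$ satisfies $\Theta_Q\lesssim\Theta_{\hat Q}\le2^{1-3\alpha}\Theta_Q$. Call $Q$ \emph{light} if $G(Q^*)\le\Theta_Q$, and \emph{heavy} otherwise. For light $Q$ we have $\int_Qf_Q\lesssim\Theta_Q$. This follows from Lemma~\ref{lem-int} if $j\ge3$, and from Lemma~\ref{lem-bdry} at scale $2r$ if $j\le2$.

We claim that every dyadic interval $Q_0$ satisfies
\begin{equation}\label{cover-0}
\int_{Q_0}f_{Q_0}\lesssim G(Q_0^*)+\Theta_{Q_0}.
\end{equation}
All sufficiently short $Q$ are light, so the maximal light $Q\subset Q_0$ partition $Q_0$. Since $f_{Q_0}\le f_Q$, it suffices to bound the sum of $\Theta_Q$ over the heavy $Q\subset Q_0$ by $CG(Q_0^*)$.

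For each heavy $Q$ there is a dyadic $Q'\subset Q^*$ of the same length with $G(Q')\gtrsim\Theta_Q\sim\Theta_{Q'}$. Each $Q'$ arises from at most $32$ intervals $Q$. The minimal members of the finite family $\{Q'\}$ are disjoint, and $\Theta$ decreases geometrically along their ancestors. Hence
\[
\sum\Theta_{Q'}\lesssim\sum_{Q'\text{ minimal}}G(Q')\le G(Q_0^*),
\]
which proves \eqref{cover-0}.

For small $\delta$, tile $(0,\infty)$ by the maximal dyadic intervals $Q_0$ with $|Q_0|\le\delta\ell(\inf Q_0)$. On $Q_0^*$ we have $|Q_0|\sim\delta\ell$, and $\omega$ is comparable to a constant. The sets $Q_0^*$ have bounded overlap. Moreover $\Theta_{Q_0}\le C_\delta|Q_0|$, and $W\Xi(v)^2\lesssim\delta^2f_{Q_0}$ on $Q_0$. Summing \eqref{cover-0} with the weight $\omega$ gives \eqref{cover-1} and \eqref{cover-2}.

For \eqref{cover-3}, take $Q_0=(0,r)$, let $r\to\infty$, and use \eqref{scale-triple} with $\mu=\|u\|_{L^\infty}$.
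\end{proof}

\subsection{A Hardy inequality}
The next lemma is needed for uniqueness. We write $\mathcal A\psi(x):=\frac1x\int_0^x|\psi|$.

\begin{lemma}\label{lem-hardy}
Let $(u,v,w)$ be admissible, with $|a|+\|v\|_{L^2(0,1)}\lesssim1$ and $\Lambda:=1+\Lambda(v)<\infty$. Put
\[
k:=1+|v|+|(w/x)'|+|a|^{p'}x^{-1/\alpha}.
\]
Let $\psi\in L^2(0,1)$ satisfy $\psi'=\kappa\psi_1$, where $\kappa\sim1$ is measurable and $\psi_1\in W^{1,1}_\loc((0,1])$. Then
\[
\int_0^1k\big(\psi^2+(\mathcal A\psi)^2\big)\lesssim\int_0^1W(\psi_1')^2+\Lambda^2\int_0^1\psi^2.
\]
\end{lemma}
\begin{proof}
\step{Step 1. Reductions.} Let $\bar v(x):=2x^{-2}\int_0^xsv(s)\,\d s$. For $s\le x\le1$ we have $|v(s)-\bar v(x)|\lesssim\Lambda\log(2x/s)$. Therefore $|x\bar v'|+|\bar v(1)|\lesssim\Lambda$, and
\begin{equation}\label{vel-der}
(w/x)'=-x^{-2}\int_0^xs\rho v\,\d s=-\bar\rho\,\bar v+O(\Lambda)\qquad\text{with }\bar\rho\sim1.
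\end{equation}
So $k\lesssim\bar k:=\Lambda+|\bar v|+|a|^{p'}x^{-1/\alpha}$, and $\bar k(x)\lesssim\bar k(s)\log(2x/s)$ for $s\le x$. The inequality $(\mathcal A\psi)^2\le2x^{-3/2}\int_0^xs^{1/2}\psi^2\,\d s$ and Fubini's theorem give $\int_0^1\bar k(\mathcal A\psi)^2\lesssim\int_0^1\bar k\psi^2$. It remains to bound the last integral.

Let $J=(d',d)\subset(0,1)$ with $d'\le d/2$. By the mean value theorem, each of $|\psi|$ and $d|\psi_1|$ is $\lesssim(d^{-1}\int_J\psi^2)^{1/2}$ at some point of $(d/2,d)$. We integrate twice and use $s^2/W\sim s^{-1/\alpha}|w/s|^{-\beta}$. For $x\in J$ this gives
\begin{equation}\label{psi-point}
\psi(x)^2\lesssim\frac1d\int_J\psi^2+\Big(\int_JW(\psi_1')^2\Big)\int_{\min\{x,d/2\}}^ds^{-1/\alpha}\Big|\frac{w(s)}s\Big|^{-\beta}\,\d s.
\end{equation}

\step{Step 2. The term containing $a$.} Let $a\ne0$. Since $|w/x-a|\lesssim x^{1/2}$, we have $|w/x|\ge|a|/2$ on $J:=(0,d)$, where $d:=ca^2\le1$. By \eqref{psi-point},
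\[
|a|^{p'}\int_Jx^{-1/\alpha}\psi^2\lesssim|a|^{p'}d^{-1/\alpha}\int_J\psi^2+|a|^{2/\alpha}d^{2\beta}\int_JW(\psi_1')^2.
\]
Both coefficients are bounded, because $|a|^{p'}d^{-1/\alpha}\sim|a|^\beta$. For the same reason, the weight $|a|^{p'}x^{-1/\alpha}$ is bounded on $(d,1)$.

\step{Step 3. The term containing $\bar v$.} Let $N:=C\Lambda^2$ with $C$ large. It suffices to treat the components $J=(d',d)$ of $\{|\bar v|>N\}$ on which $|\bar v|$ exceeds $2N$ somewhere. The bound $|x\bar v'|+|\bar v(1)|\lesssim\Lambda$ gives
\[
|\bar v(d)|=N,\qquad d'\le d/2,\qquad d\lesssim e^{-\Lambda},\qquad|\bar v(x)|\lesssim N\log(2d/x)\ \text{ on }J.
\]
By \eqref{vel-der}, $|(w/x)'|\ge1$ on $J$. So $|w/x|\ge|x-\xi|$ on $J$ for some $\xi$. As $\frac1\alpha+\beta=1$, the last integral in \eqref{psi-point} is then $\lesssim\log(2d/x)$. Hence
\[
\int_J|\bar v|\psi^2\lesssim N\int_J\psi^2+Nd\int_JW(\psi_1')^2.
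\]
Since $Nd\lesssim1$, summing over $J$ completes the proof.
\end{proof}

\section{Existence by time discretization}\label{sec-exist}
We modify $b$ and $m$ outside $[-\frac12,\frac12]$ so that $b'$ and $m$ are Lipschitz and comparable to $1$ on $\R$. Let $u_0\in L^2\cap L^\infty$, $\tau>0$, and $t_j:=j\tau$. For $j\ge1$, let $u_j$ be the minimizer in $U_\alpha$ of the strictly convex and coercive functional
\[
u\longmapsto\int\Big(\int_0^ub(s)\,\d s-b(u_{j-1})u+\frac\tau px^nm(u_{j-1})|u''|^p\Big)\,\d x.
\]
Define
\[
v_j:=\frac{u_j-u_{j-1}}\tau,\qquad\rho_j:=\int_0^1b'(u_{j-1}+s\tau v_j)\,\d s,\qquad w_j:=x^nm(u_{j-1})g(u_j'').
\]
The Euler--Lagrange equation reads
\begin{equation}\label{scheme}
\int\rho_jv_j\phi+\int w_j\phi''=0\qquad\text{for all }\phi\in U_\alpha.
\end{equation}
Thus $w_j''=-\rho_jv_j\in L^2$. Also $w_j(0)=0$, since $\int x^{-n/\alpha}|w_j|^{p'}\sim D(u_j)<\infty$. So $(u_j,v_j,w_j)$ is admissible for $j\ge1$. For $j\ge2$ it is regular, with $G(0,\infty)<\infty$ by H\"older's inequality.

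Under \eqref{scale-triple} the scheme keeps its form. The time step becomes $\mu^{\alpha-1}r^{-\alpha}\tau$, and $b$, $m$ are replaced by $b(\mu\,\cdot)/\mu$, $m(\mu\,\cdot)$. We call this the \emph{$\mu$-scheme}. In it, $b'$ and $m$ are still comparable to $1$ and have Lipschitz constants $\lesssim\mu$.

\subsection{A-priori estimates}
\begin{lemma}\label{lem-energy}
Consider a $\mu$-scheme with $|u_j|\le1$ for $0\le j\le J$. Then, for every $x_0\ge0$,
\[
\int\omega u_J^2+\tau\sum_{j=1}^J\int\omega x^n|u_j''|^p\lesssim\big(\|u_0\|_{L^\infty}^2+t_J\big)\ell(x_0).
\]
\end{lemma}
\begin{proof}
Let $B(u):=\int_0^usb'(s)\,\d s\sim u^2$. Then $\tau\rho_jv_ju_j\ge B(u_j)-B(u_{j-1})$. Test \eqref{scheme} with $\omega u_j$. The terms with derivatives of $\omega$ are bounded by $C\int\omega x^n|u_j''|^\alpha\,\Xi(u_j)$. By Young's inequality and \eqref{interp}, this is at most $\frac12\int\omega w_ju_j''+C\ell(x_0)$. Now sum over $j$.
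\end{proof}

\begin{lemma}\label{lem-der}
There is $\mu_0\in(0,\frac12]$ with the following property. Consider a $\mu$-scheme with $\mu\le\mu_0$, with $|u_j|\le1$ for $0\le j\le J$, and with $t_J\le3$. Then, for every $x_0\ge0$,
\[
t_J^3\int\omega v_J^2+\tau\sum_{j=2}^Jt_j^3\int\omega W_j(v_j'')^2\lesssim\ell(x_0).
\]
\end{lemma}
\begin{proof}
The case $J=1$ follows from $|v_1|\le2/\tau$. For $J\ge2$ put
\[
K_j:=\int\omega\rho_jv_j^2,\qquad G_j:=\int\omega W_j(v_j'')^2,\qquad P_j:=\int\omega\big(|v_j|^3+x^n|u_j''|^pv_j^2\big).
\]

\step{Step 1. One time step.} For $j\ge2$ we test the difference of two consecutive equations \eqref{scheme} with $\omega v_j$. We have
\[
(\rho_jv_j-\rho_{j-1}v_{j-1})v_j\ge\tfrac12(\rho_jv_j^2-\rho_{j-1}v_{j-1}^2)-C\mu\tau\big(|v_j|^3+|v_{j-1}|^3\big).
\]
Furthermore $w_j-w_{j-1}=\tau(\Gamma_jv_j''+R_j)$, where
\begin{gather*}
\Gamma_j\sim x^n\big(|u_j''|+|u_{j-1}''|\big)^{\alpha-1}\sim W_j+x^n|\tau v_j''|^{\alpha-1},\\
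R_j:=\tau^{-1}x^n\big(m(u_{j-1})-m(u_{j-2})\big)g(u_{j-1}''),\qquad R_j^2\lesssim\mu^2\,\Gamma_j\,x^n|u_{j-1}''|^pv_{j-1}^2.
\end{gather*}
Young's inequality gives
\begin{equation}\label{one-step}
\frac{K_j-K_{j-1}}\tau+c\int\omega\Gamma_j(v_j'')^2\le C\mu(P_j+P_{j-1})+C\int\omega\Gamma_j\,\Xi(v_j)^2.
\end{equation}
In the last term, the part with $W_j$ is handled by \eqref{cover-2}. For the other part we use $|v_j''|^{\alpha-1}\Xi(v_j)^2\le\delta|v_j''|^p+C_\delta\Xi(v_j)^p$, then \eqref{interp}, and finally $\tau^{\alpha-1}|v_j|^p\lesssim v_j^2$. After absorption,
\[
\tau^{-1}(K_j-K_{j-1})+cG_j\le C\mu(P_j+P_{j-1})+CK_j+C\ell(x_0).
\]

\step{Step 2. Summation.} Multiply by $\tau t_j^3$ and sum over $2\le j\le J$. Since $t_j\le2t_{j-1}$ and $t_J\le3$, we obtain
\[
t_J^3K_J+c\tau\sum_{j=2}^Jt_j^3G_j\le C\tau\sum_{j=1}^J\big(\mu t_j^3P_j+t_j^2K_j\big)+C\ell(x_0).
\]
Young's inequality gives $t_j^2K_j\le\mu_0t_j^3P_j+C\mu_0^{-2}\ell(x_0)$. For $j\ge2$ we have $P_j\lesssim G_j+\ell(x_0)$ by \eqref{cover-1}. For $j=1$ we have $\tau^3P_1\lesssim\ell(x_0)$, by $|v_1|\le2/\tau$ and Lemma~\ref{lem-energy}. For small $\mu_0$ the terms with $G_j$ are absorbed on the left.
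\end{proof}

\begin{lemma}\label{lem-sup}
There is $C_1<\infty$ such that, for every $\tau>0$, the condition $C_1\|u_0\|_{L^\infty}\le\mu_0$ implies $\|u_j\|_{L^\infty}\le C_1\|u_0\|_{L^\infty}$ for all $j$.
\end{lemma}
\begin{proof}
We may assume $u_0\neq0$.

\step{Step 1. Improving a given bound.} Suppose that $\|u_j\|_{L^\infty}\le\mu$ for $0\le j\le J$, and that $J=1$ or $\mu\le\mu_0$. We claim that
\begin{equation}\label{improve}
\|u_J\|_{L^\infty}\le C_0\|u_0\|_{L^\infty}^\vartheta\,\mu^{1-\vartheta},\qquad\vartheta:=\frac{2\beta^2}{2\beta+1}.
\end{equation}
Pass to the $\mu$-scheme, and let $\eta\le1$ be the supremum of the rescaled datum. When $r$ is chosen so that $t_J=1$, the triple $(u_J,v_J,w_J)$ satisfies the hypotheses of Lemma~\ref{lem-basic}. This follows from Lemma~\ref{lem-der}, or from $|v_1|\le2$ if $J=1$.

Now choose $r$ so that $t_J=\eta^2$. The H\"older bound of Lemma~\ref{lem-basic} then holds with $\ell(x)$ replaced by $\eta^{2/\alpha}\ell(\eta^{-2/\alpha}x)$, which is at least $\eta^{2/\alpha}\ell(x)$. Let $A:=|u_J(x_0)|$. Then $|u_J|\ge A/2$ on an interval of length $cA^{1/\beta}\eta^{2/\alpha}\ell(x_0)$ starting at $x_0$. Lemma~\ref{lem-energy} gives $A^{2+1/\beta}\eta^{2/\alpha}\lesssim\eta^2$, which is \eqref{improve}.

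\step{Step 2. Induction.} Each $u_j$ is bounded by \eqref{embed}. Applying \eqref{improve} to a single step, with $\mu=\max\{\|u_{j-1}\|_{L^\infty},\|u_j\|_{L^\infty}\}$, gives $\|u_j\|_{L^\infty}\le C_2\|u_{j-1}\|_{L^\infty}$ for some $C_2\ge1$. Choose $C_3\ge1$ with $C_0(C_2C_3)^{1-\vartheta}\le C_3$, and put $C_1:=C_2C_3$. If $\|u_j\|_{L^\infty}\le C_3\|u_0\|_{L^\infty}$ for $j<J$, then \eqref{improve} applies with $\mu=C_1\|u_0\|_{L^\infty}$. It gives the same bound for $j=J$.
\end{proof}

\subsection{Passage to the limit}
\begin{lemma}\label{lem-back}
Let $u$ be continuous on $(0,\infty)\times[0,\infty)$, with $|u|\le\frac12$ and $u(\cdot,0)=0$. Suppose that $u_t^2+x^n|u_{xx}|^p$ is locally integrable on this set and that $\partial_tb(u)+w_{xx}=0$. Suppose also that $a:=w_x(\cdot,0)$ is integrable near $t=0$, and that $b(u(t))\to b(u_0)$ in distributions as $t\downarrow0$. Put
\[
Y(t,x):=\tfrac12\int_0^ta\,\d t'+\int_0^x(1+u)^{-1/2}\,\d x'.
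\]
Then the inverse $h(t,\cdot)$ of $Y(t,\cdot)$, extended by zero, is a weak solution with datum $h_0$.
\end{lemma}
\begin{proof}
The function $Y$ is continuous up to $t=0$, and $Y_t=\frac12w_x$. Finite dissipation gives $w(t,0)=0$ for almost every $t$. Properties (1), (2), and (4) of Definition~\ref{def-weak} follow from $h_y^2=1+u$ and $h_{yyy}=\frac12h_yu_{xx}$.

For a test function $\phi$ we have $\int h\phi\,\d y=\int_0^\infty\int_{Y(t,x)}^\infty\phi\,\d y\,\d x$. The time derivative of this expression is
\[
\int h\phi_t\,\d y-\tfrac12\int w_x\,\phi(t,Y)\,\d x=\int\big(h\phi_t+hV\phi_y\big)\,\d y.
\]
This proves (3).
\end{proof}

Let $h_0$ satisfy \eqref{small}, so that $\|u_0\|_{L^\infty}\le3\eps$. From now on we fix $\mu:=3C_1\eps$ and assume $\mu\le\mu_0$. Given $t_0>0$, we put $r:=(\mu^{\alpha-1}t_0)^{1/\alpha}$ and define the \emph{normalized triple}
\begin{equation}\label{normalized}
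(\hat u,\hat v,\hat w)(t,s):=\Big(\frac1\mu u,\ \frac{t_0}\mu u_t,\ \frac{t_0}{\mu r^2}w\Big)(t,rs),\qquad t\in[t_0,2t_0].
\end{equation}

\begin{proposition}\label{prop-exist}
There is a weak solution with datum $h_0$ that solves \eqref{mises} almost everywhere and has the following properties. For every $t_0>0$, the normalized triple satisfies the hypotheses of Lemma~\ref{lem-basic} for almost every $t\in[t_0,2t_0]$, and
\begin{equation}\label{lambda-int}
\int_{t_0}^{2t_0}\Lambda(\hat v(t))^2\,\d t\lesssim t_0.
\end{equation}
Moreover, $Y_0\in C^1((0,\infty))$, the relations \eqref{bc}, \eqref{main-est}, \eqref{main-vel} hold, and $|Y_t|\lesssim\eps L/t$.
\end{proposition}
\begin{proof}
Run the scheme from $u_0$ if $u_0\in L^2$, and from $u_0\mathbf1_{(0,1/\tau)}$ otherwise. By Lemma~\ref{lem-sup}, $|u_j|\le\mu\le\frac12$, so the modification of $b$ and $m$ plays no role. Lemmas~\ref{lem-der} and~\ref{lem-scaled}(1) give the discrete versions of the two assertions on the normalized triple, uniformly for $\tau\le t_0/2$.

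On compact subsets of $(0,\infty)\times[0,\infty)$, the piecewise linear interpolants are therefore Lipschitz in time with values in $L^2$. By Lemma~\ref{lem-basic} they are also uniformly H\"older in $x$. Hence a subsequence converges locally uniformly on this set to some $u$, with $u(\cdot,0)=0$.

The functions $u_j''=g^{-1}\big(w_j/(x^nm(u_{j-1}))\big)$ are uniformly H\"older on compact subsets of $\{x>0\}$. So $u_j''$ and $w_j$ converge locally uniformly in $(0,\infty)^2$, to $u_{xx}$ and $x^nm(u)g(u_{xx})$. The $v_j$ converge weakly in $L^2_\loc((0,\infty)\times[0,\infty))$ to $u_t$, and the equation follows. The bounds on $v_j$ pass to the limit, because $\Lambda^2$ is convex and lower semicontinuous on $L^2(0,2)$.

For $\phi\in C_c^\infty(0,\infty)$ and small $\tau$, equation \eqref{scheme} and Lemma~\ref{lem-energy} give
\[
\Big|\int\big(b(u_J)-b(u_0)\big)\phi\Big|\lesssim_{\phi,\mu}t_J^{1/p}\qquad\text{for }t_J\le1.
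\]
So the datum is attained as required in Lemma~\ref{lem-back}.

Lemma~\ref{lem-basic} yields \eqref{main-est} and $|w_x|\lesssim\eps L/t$. In particular $|a(t)|\lesssim\eps^{1+\beta}t^{-\beta}$, which is integrable at $t=0$. Thus Lemma~\ref{lem-back} applies, and \eqref{main-vel} holds. Finally, $V=w/(2x)$ is continuous in $(0,\infty)^2$. By Lemma~\ref{lem-basic} it converges to $a/2=Y_0'$ as $x\downarrow0$, locally uniformly in $t>0$.
\end{proof}

\section{Uniqueness}\label{sec-unique}
\subsection{The relative energy}
Let $h$ be any weak solution, and let $\tilde h$ be a solution from Proposition~\ref{prop-exist}. We write $F:=h_y$ and $q:=h_{yyy}$, and mark the corresponding quantities for $\tilde h$ with a tilde. The mass coordinate
\[
z(t,y):=\Big(2\int_{-\infty}^yh\Big)^{1/2}
\]
satisfies, in $\{h>0\}$,
\[
z\sim h\sim y-Y_0,\qquad z_y=h/z,\qquad|z_{yy}|\lesssim1/z,\qquad z_t=-Vz_y.
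\]
Define $T(t,y)$ by $\tilde z(t,T)=z(t,y)$. From now on, all quantities with a tilde are evaluated at $(t,T(t,y))$; for instance, $\tilde V_y$ stands for $(\partial_y\tilde V)(t,T)$. We regard
\[
\lambda:=T_y=h/\tilde h\sim1,\qquad f:=\tilde F,\qquad U:=\tilde V,\qquad\psi:=F-f,\qquad X:=V-U
\]
as functions of $(t,y)$. Then
\begin{equation}\label{T-rel}
T_t+V\lambda=U,\qquad\tilde h\lambda_y=F-\lambda^2f,\qquad h^2-\tilde h^2=2\int_0^z\psi\,z'\,\d z'.
\end{equation}
Put $x:=\tilde h$, so that $\d x\sim\d y\sim\d z$. The last identity gives $|\lambda-1|\lesssim\mathcal A\psi$, where the average is taken in $x$.

\begin{lemma}\label{lem-identity}
Let $\omega=\omega(z)$ be smooth, constant near $z=0$, and zero for large $z$. Then, in distributions on $(0,\infty)$,
\begin{equation}\label{identity}
\frac{\d}{\d t}\int\frac{\omega\psi^2}2\,\d y+\int hX(\omega\psi)_{yy}\,\d y=\int\omega\psi\big(Xf_y+S+\tfrac12U_y\psi\big)\,\d y-\frac12\int X\omega_y\psi^2\,\d y,
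\end{equation}
where $S:=(1-\lambda^3)\tilde h\tilde V_{yy}+(2f-3\lambda F+\lambda^3f)\tilde V_y$.
\end{lemma}
\begin{proof}
\step{Step 1. Weights vanishing near $z=0$.} Locally in $\{h>0,\,t>0\}$, the function $F$ is bounded and lies in $L^p_tW^{2,p}_y$, and $F_t=-(hV)_{yy}\in L^{p'}_tW^{-2,p'}_y$. By Proposition~\ref{prop-exist} and \eqref{T-rel}, the functions $f$ and $\omega$ lie in $L^\infty_tW^{2,\infty}_y$ and have time derivatives in $L^{p'}$. Also $U\in L^\infty_tH^2_y$. Mollifying $\psi$ in $y$ therefore justifies the chain rule for $\int\omega\psi^2\,\d y$.

The equation for $\tilde h$ gives $f_t+Vf_y=-\tilde h\tilde V_{yy}-2f\tilde V_y$. From $U_y=\lambda\tilde V_y$ and \eqref{T-rel} we get
\[
(hU)_{yy}=\lambda^3\tilde h\tilde V_{yy}+(3\lambda F-\lambda^3f)\tilde V_y+F_yU.
\]
Together these yield
\[
\psi_t+U\psi_y+(hX)_{yy}=Xf_y+S.
\]
Multiplying by $\omega\psi$ and using $\omega_t=-V\omega_y$ gives \eqref{identity}.

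\step{Step 2. Removing the cut-off.} From here on let $\Xi:=|\psi_y|/z+|\psi|/z^2$. Hardy's inequality, applied twice, and the contact-angle condition give
\[
\int_{z<1}h^n\Big(\frac{|F_y|}z+\frac{|F-1|}{z^2}\Big)^p\,\d y\lesssim1+\int_{z<2}h^n|q|^p\,\d y.
\]
By Lemma~\ref{lem-basic}, $|f-1|+z|f_y|+z^2|f_{yy}|+z^2|\tilde q|=O(z^\beta)$ as $z\downarrow0$, locally uniformly in $t>0$. Hence $h^n(|q|^p+|\tilde q|^p+|\psi_{yy}|^p+\Xi^p)$ is integrable near $z=0$ on compact time intervals. So are $S$ and $U_y$.

Now cut off $\omega$ at $z\sim\delta$. The additional terms in \eqref{identity} are bounded by $C\int_{z\sim\delta}h^n(|q|^p+|\tilde q|^p+\Xi^p)\,\d y$. This tends to zero in $L^1_\loc(0,\infty)$ as $\delta\downarrow0$.
\end{proof}

\begin{lemma}\label{lem-weak}
Let $h$ be a weak solution with datum $h_0$ as in Theorem~\ref{th-main}. Then
\begin{equation}\label{loc-diss}
\int_0^t\int_{z<R}h^n|q|^p\,\d y\,\d t'\lesssim R+tR^{1-\alpha}\qquad\text{for all }t,R>0,
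\end{equation}
and $F(t)\to h_0'$ in $L^2_\loc(0,\infty)$ as $t\downarrow0$. If $\tilde h$ has the same datum, then $\psi(t)\to0$ in $L^2_\loc(0,\infty)$ as $t\downarrow0$, and
\begin{equation}\label{lambda-rate}
|\lambda-1|\lesssim(t/z^\alpha)^{\frac1{3p}}.
\end{equation}
\end{lemma}
\begin{proof}
\step{Step 1. Dissipation.} Use \eqref{identity} with $\tilde h=y_+$. Then $\psi=F-1$ and $U=S=f_y=0$. Take $\omega=\chi(z/R)^{2p}$, where $\chi$ is a cut-off equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

Let $\chi_1\le\chi$ be a second cut-off, supported in $[\frac12,2]$ and equal to $\chi$ on $[1,2]$. Since $\psi$ is bounded and $\psi_{yy}=q$, integration by parts and Young's inequality give
\begin{equation}\label{cacc}
\int\chi_1^p\,|\psi_y/R|^p\,\d y\le\delta\int\chi_1^{2p}|q|^p\,\d y+C_\delta R^{1-2p}.
\end{equation}
So the terms in \eqref{identity} with derivatives of $\omega$ are at most $\frac12\int\omega h^n|q|^p\,\d y+CR^{1-\alpha}$. Integrating over $(s,t)$ and letting $s\downarrow0$ gives \eqref{loc-diss}.

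\step{Step 2. Initial values.} Let $\phi\in C_c^\infty(0,\infty)$, and let $t_1$ be small. By \eqref{loc-diss}, $\phi F\in L^p(0,t_1;W_0^{2,p})$ and $\partial_t(\phi F)\in L^{p'}(0,t_1;W^{-2,p'})$ on a bounded interval. Such functions are continuous on $[0,t_1]$ with values in $L^2$; see \cite[Chapter~2]{Lions}. The value at $t=0$ is $\phi h_0'$, because $h$ is continuous. The same holds for $\tilde h$. As $t\downarrow0$, the maps $T(t,\cdot)$ tend to the identity with uniform bi-Lipschitz bounds. Hence $\psi(t)\to0$ in $L^2_\loc$.

\step{Step 3. Proof of \eqref{lambda-rate}.} Let $Z(t,\cdot)$ be the inverse of $z(t,\cdot)$. Then $Z_z=z/h$ and $|Z_{zz}|\lesssim1/z$. For $\phi\in C_c^1(0,\infty)$ we have
\[
\frac{\d}{\d t}\int\phi Z_z\,\d z=-\int\phi'V\,\d z.
\]
Let $t\le R^\alpha$. Since $|V|=h^{1/p}(h^n|q|^p)^{\alpha/p}$, estimate \eqref{loc-diss} gives $\int_0^t\int_{z<2R}|V|\lesssim R^2(t/R^\alpha)^{1/p}$. Take for $\phi$ a bump of mass $1$ on $[R,(1+\delta)R]$, with $\delta\le1$. Then
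\[
|Z_z(t,R)-Z_z(0,R)|\lesssim\delta+\delta^{-2}(t/R^\alpha)^{1/p}.
\]
Choose $\delta=(t/R^\alpha)^{1/(3p)}$. The same bound holds for $\tilde Z$, and $\lambda=\tilde Z_z/Z_z$. This proves \eqref{lambda-rate} for $t\le z^\alpha$. For $t>z^\alpha$ it is trivial.
\end{proof}

\subsection{Comparison of two solutions}
\begin{proposition}\label{prop-unique}
Let $\eps_0$ be small enough. If $h$ and $\tilde h$ have the same datum, then $h=\tilde h$.
\end{proposition}
\begin{proof}
Fix $t_*\ge1$ and consider $t\le t_*$. Let $R\ge Ct_*^{1/\alpha}$. Let $\omega(z):=\omega_1(z/R)$, where $\omega_1$ is smooth and nonincreasing, equals $1$ on $[0,1]$, and equals $z^{-2}$ on $[2,\infty)$. Put
\[
\cE(t):=\frac12\int\omega\psi^2\,\d y.
\]
By \eqref{loc-diss} and Lemma~\ref{lem-basic}, on compact time intervals in $(0,\infty)$ the shell $z\sim R'$ contributes $O(1/R')$ to each term of \eqref{identity} as $R'\to\infty$. Hence \eqref{identity} holds for this weight, and $\cE$ has a locally absolutely continuous representative. By Lemma~\ref{lem-weak}, $\cE(t)\to0$ as $t\downarrow0$.

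\step{Step 1. Monotonicity.} Put $\hat q:=\lambda^{-p'}\tilde q$ and $d:=q-\hat q$. Then $hX=h^n(g(q)-g(\hat q))$. With
\[
\cD:=h^n(|\tilde q|+|d|)^{\alpha-1}d^2
\]
we have $hXd\sim\cD$. For all $e\in\R$ and $\delta>0$,
\begin{equation}\label{young}
|hXe|\le\delta\cD+C_\delta h^n(|\tilde q|+|e|)^{\alpha-1}e^2.
\end{equation}
Since $f_{yy}=\lambda^2\tilde q+\lambda_y\tilde F_y$, the relations \eqref{T-rel} give
\[
|\psi_{yy}-d|+\frac{|\psi f_y|}h\lesssim\zeta:=|\tilde q|\,|\lambda-1|+\frac{|\tilde F_y|}h\big(|\psi|+|\lambda-1|\big).
\]
Define
\begin{gather*}
k_1:=|\tilde V_y|+h^n\Big(|\tilde q|+\frac{|\tilde F_y|}h\Big)^{\alpha-1}\frac{\tilde F_y^2}{h^2},\qquad k_2:=h^n\Big(|\tilde q|+\frac{|\tilde F_y|}h\Big)^p,\qquad k_3:=|\tilde V_y|+|\tilde h\tilde V_{yy}|,\\
\cR:=k_1\psi^2+k_2(\lambda-1)^2+k_3|\psi|\,|\lambda-1|.
\end{gather*}
As $\psi$ and $\lambda$ are bounded, $h^n(|\tilde q|+\zeta)^{\alpha-1}\zeta^2+|S\psi|+|U_y|\psi^2\lesssim\cR$. In particular,
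\begin{equation}\label{psi-yy}
h^n\big(|\tilde q|^{\alpha-1}\psi_{yy}^2+|\psi_{yy}|^p\big)\lesssim\cD+\cR.
\end{equation}
Now \eqref{identity} and \eqref{young} yield
\begin{equation}\label{diff-1}
\cE'+c\int\omega\cD\le C\int\omega\cR+C\int_{z>R}\omega h^n\big(|\tilde q|^{\alpha-1}\Xi^2+\Xi^p\big).
\end{equation}

\step{Step 2. The far field.} Fix $\gamma\in(\frac1\alpha,\frac1{\alpha-1})$, depending only on $\alpha$. For $z>R$ put $\nu:=(t/z^\alpha)^\gamma\le1$. Lemma~\ref{lem-basic} gives $h^n|\tilde q|^p\lesssim1/t$ there. By Young's inequality,
\[
h^n\big(|\tilde q|^{\alpha-1}\Xi^2+\Xi^p\big)\lesssim\nu/t+\nu^{\frac{1-\alpha}2}h^n\,\Xi^p.
\]
On each dyadic shell in $z$ we have $\int\Xi^p\le\delta'\int|\psi_{yy}|^p+C\delta'^{-1}\int|\psi/z^2|^p$ for all $\delta'\le1$. Take $\delta'$ to be a small multiple of $\nu^{(\alpha-1)/2}$, and use \eqref{psi-yy} to absorb the term with $\psi_{yy}$. What remains of the last integral in \eqref{diff-1}, apart from $C\int\omega\cR$, is at most $C\int_{z>R}\omega(\nu/t+\nu^{1-\alpha}z^{-\alpha}\psi^2)$. Therefore
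\begin{equation}\label{diff-2}
\cE'+c\int\omega\cD\le C\int\omega\cR+Ct^{-\gamma(\alpha-1)}\cE+Ct^{\gamma-1}R^{1-\alpha\gamma}.
\end{equation}
Both powers of $t$ are integrable at $0$, and the power of $R$ is negative.

\step{Step 3. The coefficients.} Let $t\in[t_0,2t_0]$ and $s:=x/r$, and use the normalized triple \eqref{normalized} of $\tilde h$. In von-Mises variables, with $u$ and $w$ belonging to $\tilde h$,
\[
\tilde V=\frac w{2x},\qquad\tilde V_y=\tilde F\,\partial_x\tilde V,\qquad\tilde h\tilde V_{yy}=\tilde F^2\big(\tfrac12w_{xx}-2\partial_x\tilde V\big)+\tfrac12xu_x\,\partial_x\tilde V.
\]
Also $\tilde F_y=\frac12u_x$, $\tilde q=\frac12\tilde Fu_{xx}$, and $\mu^pr^{-\alpha}=\mu^2/t_0$. Lemma~\ref{lem-basic} then gives
\begin{align}
tk_1\lesssim\mu\frac{\ell(s)}s,\qquad tk_2\lesssim\mu,\qquad tk_3&\lesssim\mu(1+|\hat v|)&&\text{for }s\ge1,\label{k-far}\\
t(k_1+k_2+k_3)&\lesssim\mu\,k(s)&&\text{for }s\le1.\label{k-near}
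\end{align}
Here $k$ is the weight of Lemma~\ref{lem-hardy} for the normalized triple. In \eqref{k-near} we used that $s^{1-p'/2}\le1$. Lemma~\ref{lem-basic} also shows that $\int_0^1k\,\d s\lesssim1$, and that $\hat v^2$ has bounded averages on the shells $s\sim2^i$, $i\ge0$.

\step{Step 4. A rate at $t=0$.} The region $s\le1$ contributes at most $Cr/t\lesssim t^{1/\alpha-1}$ to $\int\omega\cR$. For $s\ge1$ we use $|\psi|\lesssim1$, estimates \eqref{lambda-rate} and \eqref{k-far}, and
\[
\ell(s)/s\lesssim s^{-\frac{\alpha}{3p}}\lesssim(t/z^\alpha)^{\frac1{3p}}.
\]
Since $\int\omega z^{-\alpha/(3p)}\,\d z<\infty$, we obtain $\int\omega\cR\lesssim_{R,t_*}t^{\frac1{3p}-1}$. Now \eqref{diff-2}, $\cE(0+)=0$, and Gronwall's lemma give
\begin{equation}\label{rate}
\cE(t)\lesssim_{R,t_*}t^{\frac1{3p}}.
\end{equation}

\step{Step 5. A linear bound.} Recall that $|\lambda-1|\lesssim\mathcal A\psi$, and let $\Lambda:=1+\Lambda(\hat v(t))$. On $s\le1$ we have $\omega=1$. We apply Lemma~\ref{lem-hardy} there with $\psi_1=r\psi_y$. By \eqref{k-near} and \eqref{psi-yy},
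\[
\int_{s\le1}\cR\,\d y\lesssim\mu\int_{s\le1}h^n|\tilde q|^{\alpha-1}\psi_{yy}^2\,\d y+\frac{\mu\Lambda^2}t\,\cE\lesssim\mu\int\omega(\cD+\cR)\,\d y+\frac{\mu\Lambda^2}t\,\cE.
\]

Since $\omega$ is nonincreasing, Hardy's inequality gives $\int\omega(\mathcal A\psi)^2\lesssim\cE$. The supremum of $\mathcal A\psi$ on a dyadic shell is at most a constant times its infimum on the next one. The bound on the averages of $\hat v^2$ therefore gives $\int_{s\ge1}\omega\hat v^2(\mathcal A\psi)^2\lesssim\cE$. With \eqref{k-far} we conclude that $\int_{s\ge1}\omega\cR\lesssim\mu\cE/t$.

For small $\mu$, the terms $\mu\int\omega\cR$ and $\mu\int\omega\cD$ can be absorbed. Then \eqref{diff-2} becomes
\[
\cE'\le\big(\varkappa(t)+Ct^{-\gamma(\alpha-1)}\big)\cE+Ct^{\gamma-1}R^{1-\alpha\gamma},\qquad\int_{t_0}^{2t_0}\varkappa\,\d t\le C\mu.
\]
Here $\varkappa:=C\mu\Lambda^2/t$ is defined on each interval $[t_0,2t_0]$ with $t_0\in2^{\mathbb Z}$, and its bound comes from \eqref{lambda-int}.

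\step{Step 6. Conclusion.} For $0<t_1<t\le t_*$, Gronwall's lemma gives
\[
\cE(t)\lesssim_{t_*}\Big(\frac t{t_1}\Big)^{C\mu}\cE(t_1)+R^{1-\alpha\gamma}\int_0^t\Big(\frac t{t'}\Big)^{C\mu}(t')^{\gamma-1}\,\d t'.
\]
Choose $\eps_0$ so that $C\mu<\frac1{3p}$; then also $C\mu<\gamma$. By \eqref{rate}, the first term vanishes as $t_1\downarrow0$. Letting $R\to\infty$ gives $\psi=0$.

By \eqref{T-rel}, $\lambda=1$. So $h(t,\cdot)$ is a translate of $\tilde h(t,\cdot)$, and $V=U$. Hence $T_t=0$. Since $T(0,y)=y$, we conclude that $h=\tilde h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Existence, the estimates, and uniqueness are Propositions~\ref{prop-exist} and~\ref{prop-unique}.

Let $h_0^i\to h_0$ locally uniformly, all satisfying \eqref{small}. The bounds of Proposition~\ref{prop-exist} hold uniformly in $i$. As in its proof, along a subsequence $u^i$ converges locally uniformly for $t>0$, $x\ge0$, and $u^i_{xx}$ does so for $t,x>0$. The bound $|Y^i_t|\lesssim\eps L/t$ is integrable at $t=0$, so the $Y^i$ are equicontinuous on compact subsets of $[0,\infty)^2$. All properties in Definition~\ref{def-weak} pass to the limit, which has datum $h_0$. By uniqueness the whole sequence converges.
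\end{proof}

\section{Self-similar solutions and data of finite energy}\label{sec-cons}
\begin{proof}[Proof of Theorem~\ref{th-wedge}]
The scaling \eqref{scaling} preserves both the class of weak solutions and the datum $\sigma y_+$. By uniqueness, the solution is self-similar. The upper bound on $|c_\sigma|$ is \eqref{main-vel} with $\eps=|\sigma-1|$.

For the lower bound, let $u_*:=\sigma^2-1$ and $B_*(u):=\int_{u_*}^u(s-u_*)b'(s)\,\d s\sim(u-u_*)^2$. Test \eqref{mises} with $\phi:=\chi(x/R)^{2p}(u-u_*)$, where $\chi$ is the cut-off from the proof of Lemma~\ref{lem-weak}. At $x=0$ we have $\phi=-u_*$ and $w\phi_x=0$. Hence
\[
\frac{\d}{\d t}\int\chi^{2p}B_*(u)\,\d x+\int w\phi_{xx}\,\d x=-2u_*Y_0'.
\]
The argument for \eqref{cacc} gives $\int w\phi_{xx}\,\d x\ge-CR^{1-\alpha}$. By Lemma~\ref{lem-weak}, $u(t)\to u_*$ in $L^2_\loc$ as $t\downarrow0$. Integrating in time and letting $R\to\infty$, we obtain
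\[
-u_*Y_0(t)\gtrsim\int(u(t)-u_*)^2\,\d x.
\]
By \eqref{main-est}, $|u|\le|u_*|/2$ for $x\le c(\eps^{\alpha-1}t)^{1/\alpha}$. So the right-hand side is $\gtrsim u_*^2\,\eps^\beta t^{1/\alpha}$. Since $|u_*|\sim\eps$, this gives the sign of $c_\sigma$ and the lower bound.

If $h_0(y)/y\to\sigma$, then $r^{-1}h_0(r\,\cdot)\to\sigma y_+$ locally uniformly as $r\to\infty$. Continuous dependence at time $1$, with $r=t^{1/\alpha}$, proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-energy}]
We return to the scheme of \S\ref{sec-exist}, without rescaling. Define $K_j$, $G_j$, $P_j$ as in Lemma~\ref{lem-der}, but with $\omega\equiv1$. Put $D_j:=D(u_j)$ and $M(t):=\min\{E_0,tD_0\}$, where $D_0:=\infty$ if $u_0\notin U_\alpha$.

\step{Step 1. Proof of \eqref{en-1}.} Test \eqref{scheme} with $u_j-\phi$, where $\phi=0$, or $\phi=u_0$ if $u_0\in U_\alpha$. As in Lemma~\ref{lem-energy},
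\[
\|u_J-\phi\|_{L^2}^2+\tau\sum_{j=1}^JD_j\lesssim\|u_0-\phi\|_{L^2}^2+t_JD(\phi).
\]
Hence $\tau\sum_{j\le J}D_j\lesssim M(t_J)$ and $\tau^2K_1\lesssim M(\tau)$. Since $\tau|v_1|\le1$, also $\tau^3P_1\lesssim M(\tau)$.

For $\omega\equiv1$, inequality \eqref{one-step} holds without its last term and with $\mu$ replaced by $1$. For $j\ge2$, estimate \eqref{cover-3} gives $P_j\lesssim\eps G_j$. Testing \eqref{scheme} with $v_j$ gives $K_j\lesssim(D_jG_j)^{1/2}$, so that $t_j^2K_j\le\delta t_j^3G_j+C_\delta t_jD_j$. Summing as in Lemma~\ref{lem-der}, we find for small $\eps_0$
\begin{equation}\label{global}
t_J^3K_J+\tau\sum_{j=2}^Jt_j^3G_j\lesssim t_JM(t_J).
\end{equation}
Testing with $u_J$ gives $D_J\lesssim\|u_J\|_{L^2}K_J^{1/2}\lesssim E_0/t_J$. Now \eqref{en-1} follows by lower semicontinuity.

\step{Step 2. Proof of \eqref{en-2}.} Let $u_0\in U_\alpha$ and $\vartheta:=\frac\alpha{3\alpha-1}\in(\frac13,\frac12)$. The triple with $j=1$ is now regular too. Put
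\[
\Phi(u):=\frac1p\int x^nm(u)|u''|^p,\qquad\Phi_j:=\frac1p\int w_ju_j''.
\]
Testing with $v_j$ and using convexity gives $\tau K_j+\Phi_j\le\Phi(u_{j-1})$. For $j\ge1$, Lemma~\ref{lem-scaled}(2) gives
\[
\Phi(u_j)\le\Phi_j+C\tau\int x^n|u_j''|^p|v_j|\le\Phi_j\big(1+C\tau G_j^\vartheta\big).
\]
We have $G_1\lesssim\tau^{-2}D_0$, so $\tau G_1^\vartheta\to0$ as $\tau\downarrow0$. For $j\ge2$, we use \eqref{global} and H\"older's inequality on the blocks $t_j\sim2^i$. This gives
\[
\tau\sum_{j=2}^JG_j^\vartheta\lesssim\sum_{2^i\le2t_J}2^{i(1-3\vartheta)}M(2^i)^\vartheta\lesssim N(t_J),\qquad N(t):=\min\Big\{\big(E_0^{\alpha-1}D_0\big)^{\frac1{3\alpha-1}},\ t^{1-2\vartheta}D_0^\vartheta\Big\}.
\]
Iterating the two inequalities and letting $\tau\downarrow0$, we obtain
\begin{equation}\label{phi}
\Phi(u(t))+c\int_0^t\|u_t\|_{L^2}^2\,\d t'\le\Phi(u_0)\,e^{CN(t)}.
\end{equation}
This proves \eqref{en-2}.

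\step{Step 3. Continuity.} By \eqref{en-2} and \eqref{embed}, the map $t\mapsto u(t)$ is continuous in $L^2\cap L^\infty$ and weakly continuous in $U_\alpha$. By \eqref{phi} and lower semicontinuity, $\Phi(u(t))$ is continuous at $t=0$. For $t>0$, the limit of \eqref{scheme} gives $p\,\Phi(u(t))=\int w_{xx}u\,\d x$. This is continuous in $t$, because $w_{xx}$ is weakly continuous in $L^2$ by \eqref{en-1}. Uniform convexity of $L^p$ now gives continuity in $U_\alpha$.

\step{Step 4. Decay and velocity.} Let only $u_0\in L^2$. By \eqref{en-1} and \eqref{embed}, for large $s$ a translate of $h(s,\cdot)$ satisfies \eqref{small}, and $\|u(s)\|_{L^2}^{2(\alpha-1)}D(s)\le1$. Uniqueness and \eqref{en-2} then give $D(t)\lesssim D(s)$ for $t\ge s$. Hence $tD(t)\lesssim\int_{t/2}^tD\,\d s\to0$. The decay in $L^\infty$ follows from \eqref{embed}.

Finally, $|w-ax|\le x^{3/2}\|w_{xx}\|_{L^2}$ and $\int_1^2|w|\lesssim D^{\alpha/p}$. As in \cite{GLN}, the scaling \eqref{scale-triple} turns these bounds into
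\[
|a|^{3\alpha-1}\lesssim D^\alpha\|w_{xx}\|_{L^2}^{2(\alpha-1)}.
\]
If $E_0+D_0\le1$, then $D\lesssim1$, and so $a^2\lesssim D+\|w_{xx}\|_{L^2}^2$. Integrating in time and using \eqref{en-1} and \eqref{en-2} proves the bound on $Y_0'=a/2$.
\end{proof}

\end{document}
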